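\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Defect of compactness without curvature assumptions]{Defect of compactness for Sobolev embeddings on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

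\begin{abstract}
A \emph{profile decomposition} writes a bounded sequence, up to a vanishing remainder, as a sum of decoupled \emph{elementary concentrations}. On non-compact Riemannian manifolds without symmetries such decompositions have been known for $H^{1,2}$ under the assumption of bounded geometry. We prove that a profile decomposition exists whenever the Sobolev embedding does. The only hypothesis is an inequality $\|u\|_r^p\le S\int(|\nabla u|^p+\lambda|u|^p)$ with $1\le p<r<\infty$ and $\lambda\ge0$, and the remainder vanishes in $L^r$. The profiles live on limit spaces that do not depend on the sequence, and they satisfy a sharp inequality of Plancherel type and an identity of Brezis--Lieb type. For non-collapsed manifolds with Ricci curvature bounded below, the limit spaces are Gromov--Hausdorff limits with their Cheeger energies. In general their energies can be nonlocal.
\end{abstract}

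\maketitle

\section{Introduction}

When an embedding of Banach spaces is not compact, one would like to know exactly what prevents a bounded sequence from converging in the larger space. A \emph{profile decomposition} gives a full description of this \emph{defect of compactness}. It represents a subsequence, up to a vanishing remainder, as a sum of mutually decoupled \emph{elementary concentrations}. Each of them is a moving copy of one fixed function, its \emph{profile}.

Struwe \cite{Struwe} found such a decomposition for Palais--Smale sequences. Arbitrary bounded sequences in $\dot H^{1,p}(\R^N)$ were treated by Solimini \cite{Solimini}, see also \cite{Gerard,Jaffard}, and sequences of bounded variation in \cite{AT}. There the profiles are moved by translations and dilations. On a manifold with a cocompact group of isometries one can use that group \cite{FT}. Skrzypczak and Tintarev showed that no group is needed if the profiles are allowed to live on other manifolds.

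\begin{thm}[\cite{ST}]\label{thm:ST}
Let $M$ have bounded geometry and let $u_k\rightharpoonup w^{(0)}$ in $H^{1,2}(M)$. On a subsequence there are mutually divergent sequences of points $(y_k^{(n)})_k$, manifolds at infinity $M^{(n)}_\infty$ attached to them, and profiles $w^{(n)}\in H^{1,2}(M_\infty^{(n)})$, with transplants $W_k^{(n)}$ to $M$, such that
\[
u_k-w^{(0)}-\sum_{n\ge1}W_k^{(n)}\to0\quad\text{in }L^q(M),\quad 2<q<2^*.
\]
The series converges in $H^{1,2}(M)$ unconditionally and uniformly in $k$. Moreover $\sum_{n\ge0}\|w^{(n)}\|_{1,2}^2\le\limsup\|u_k\|_{1,2}^2$ and $\|u_k\|_q^q\to\sum_{n\ge0}\|w^{(n)}\|_q^q$.
\end{thm}

The exponent $q=2^*$ was reached by Devillanova and Tintarev \cite{DT} for compact manifolds, and by Sandeep and Tintarev \cite{SaT} for $H^{1,2}$ on manifolds of bounded geometry. The latter is the strongest result of this kind known to us. Both \cite{ST} and \cite{SaT} point to unbounded geometry and to deflations (concentrations whose length scale tends to infinity) as lying outside their methods. Under a lower bound on the Ricci curvature, Gromov--Hausdorff limits have been used to analyze special sequences: extremal sequences for Sobolev inequalities \cite{NV1,NV2} and minimizing sequences for the perimeter \cite{AFP}.

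In this paper we remove the geometric assumptions altogether. Let $\mu$ be the Riemannian measure, let $1\le p<r<\infty$ and $\lambda\ge0$, and put
\[
E(u)=\int_M(|\nabla u|^p+\lambda|u|^p)\,d\mu .
\]
We assume only that
\begin{equation}\tag{S}\label{S}
\|u\|_r^p\le S\,E(u),\qquad u\in C_c^\infty(M).
\end{equation}
This cannot be weakened, since it says that the embedding exists. Theorem~\ref{thm:main} gives, under \eqref{S}, a profile decomposition with remainder vanishing in $L^r(M)$. It covers critical and subcritical exponents, the homogeneous case $\lambda=0$, and $p=1$. It applies, for instance, to all Cartan--Hadamard manifolds and all minimal submanifolds of Euclidean space \cite{HS,MS}, whose curvature need not be bounded below. The concentrations can be taken exactly disjoint, and the theorem has a converse.

The profiles live on \emph{limit spaces} of $M$. For non-collapsed manifolds with Ricci curvature bounded below, Theorem~\ref{thm:ricci} identifies them with the pointed Gromov--Hausdorff limits of rescalings of $M$. This contains the decompositions of \cite{ST,SaT} and describes the deflations on manifolds with $\Ric\ge0$ and Euclidean volume growth. We give no geometric formula for the limit spaces of a general manifold. Example~\ref{ex:nonlocal} shows that their energies need not be Sobolev norms of any manifold or metric measure space.

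Under \eqref{S} alone there are no uniform charts, no doubling property and no Poincar\'e inequality. We use instead the order structure of the Sobolev space, and show that the ultrapower of the embedding splits into separable irreducible pieces. The two main steps are a compactness lemma (Lemma~\ref{lem:compact}) and an inequality for the energies of order statistics (Lemma~\ref{lem:order}). Several tools are borrowed. Ultrapowers of $L^r$ go back to \cite{DK}, and their use in concentration compactness is explained by Tao \cite{Tao}. Limits of energies on varying spaces are understood in the spirit of Kasue--Kumura \cite{KK} and Kuwae--Shioya \cite{KS}. Scales are found by dyadic truncation, as in \cite{SaT}, and the independent sets in Lemma~\ref{lem:compact} are modelled on Rosenthal's argument \cite{Ros}. That local energies can have nonlocal limits is known from homogenization \cite{Mosco}.

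Section 2 sets up the ultrapower and proves the compactness lemma. Limit spaces are constructed in Section 3, and the main theorem is stated in Section 4. Section 5 shows that the limit spaces account for every bounded sequence, and Section 6 completes the proof. Section 7 identifies the limit spaces under a Ricci bound and gives the nonlocal example. The Appendix lists the geometric results quoted there.

\section{A compactness lemma and preliminary discussion}

Throughout, $M$ is an $N$-dimensional Riemannian manifold satisfying \eqref{S}. It need not be complete. Let $H\subset L^r(M)\cap W^{1,p}_{\rm loc}(M)$ be the completion of $C_c^\infty(M)$ in the norm $E^{1/p}$. If $M$ is complete and $\lambda>0$, then $H=H^{1,p}(M)$. Some statements involve the additional inequality
\begin{equation}\tag{P}\label{P}
\|u\|_p^p\le C\,E(u),\qquad u\in H,
\end{equation}
which is automatic for $\lambda>0$.

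We use two standard facts. First, if $\Phi:\R^n\to\R$ is $L$-Lipschitz and $\Phi(0)=0$, then $\Phi(u_1,\dots,u_n)\in H$ for $u_i\in H$, with energy at most $C_{n,p}L^p\sum E(u_i)$, where $C_{1,p}=1$. Second, $\nabla u=\nabla u'$ a.e.\ on $\{u=u'\}$. Call two functions \emph{disjoint} if their product vanishes a.e. By the second fact, $E$ is additive on disjoint functions. Also, if $u_{(1)}\ge\dots\ge u_{(n)}$ denotes the pointwise decreasing rearrangement of $u_1,\dots,u_n$, then
\begin{equation}\label{eq:rearr}
\sum_{i=1}^nE(u_{(i)})=\sum_{i=1}^nE(u_i),
\end{equation}
because at almost every point the pairs $(u_{(i)},\nabla u_{(i)})$ are a permutation of the pairs $(u_i,\nabla u_i)$. For $\psi\ge0$ we write $\kappa(h,\psi)=(h\wedge\psi)\vee(-\psi)$.

Fix a free ultrafilter $\omega$ on $\N$. \emph{All limits in $k$ are taken along $\omega$, unless a subsequence is mentioned.} A sequence may be modified freely on a set of indices not in $\omega$. Countably many limit relations that hold along $\omega$ hold simultaneously along some subsequence.

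Let $\bL$ be the space of bounded sequences in $L^r(M)$, modulo those with $\lim\|f_k\|_r=0$. The class of $(f_k)$ is denoted by $[f_k]$ and has norm $\lim\|f_k\|_r$. With termwise operations $\bL$ is a Banach lattice in which $\|\cdot\|^r$ is additive on disjoint elements. By Kakutani's theorem \cite[Theorem 1.b.2]{LT}, $\bL=L^r(\Omega,\mathbf m)$ as a Banach lattice, where $\Omega$ is a disjoint union of finite measure spaces. Every closed ideal of $\bL$ consists of the functions vanishing outside some measurable set. We identify sets that define the same ideal.

For $u\in\bL$ put
\[
\cE(u)=\inf\{\lim E(u_k):\ u_k\in H,\ [u_k]=u\},\qquad \bH=\{u:\cE(u)<\infty\}.
\]
Then $\bH$ is a vector sublattice of $\bL$, $\cE^{1/p}$ is a norm on it, and $\|u\|^p\le S\cE(u)$. Topological notions always refer to the norm of $\bL$. A representative $(u_k)$ of $u\in\bH$ is \emph{optimal} if $\lim E(u_k)=\cE(u)$.

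\begin{lem}\label{lem:lsc}
The functional $\cE$ is lower semicontinuous on $\bL$. Every $u\in\bH$ has an optimal representative, which can be taken nonnegative if $u\ge0$.
\end{lem}

\begin{proof}
Let $u^j\to u=[f_k]$ with $\cE(u^j)\le c$. Choose representatives with $\lim_kE(u_k^j)<c+1/j$. Let $j(k)$ be the largest $j\le k$ such that
\[
E(u^j_k)<c+1/j,\qquad \|u^j_k-f_k\|_r<\|u^j-u\|+1/j,
\]
and let $j(k)=1$ if there is none. Then $j(k)\to\infty$, so $(u_k^{j(k)})$ represents $u$ and has limit energy at most $c$. This proves semicontinuity, and the choice $u^j=u$, $c=\cE(u)$ gives an optimal representative. If $u\ge0$, take its positive part.
\end{proof}

The next lemma is a form of Rellich's theorem that needs nothing but \eqref{S}.

\begin{lem}\label{lem:compact}
Let $0\le\psi\in\bH$ and $\sup_j\cE(u^j)<\infty$. Then a subsequence of $(u^j)$ converges a.e.\ on $\{\psi>0\}$.
\end{lem}

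\begin{proof}
Let $\theta=p/r<1$, and let $\nu$ be the finite measure $\psi^r\mathbf m$ on $\{\psi>0\}$. The functions $z_j=u^j/\psi$ are bounded in $L^r(\nu)$. After passing to a subsequence they generate a Young measure $(\eta_x)$ \cite{Val}. Thus the $\eta_x$ are probability measures on $\R$, and
\begin{equation}\label{eq:young}
\liminf_j\nu(G\cap\{z_j\in U\})\ge\int_G\eta_x(U)\,d\nu
\end{equation}
for open $U\subset\R$ and measurable $G$. If almost all $\eta_x$ are Dirac masses, then $z_j$ converges in measure and we are done. Suppose they are not.

If $\eta$ is not a Dirac mass, some point that is not an atom divides it into two parts of positive mass, and the $\theta$-th powers of these masses have sum greater than $1$. Hence there are rational numbers $a<b$ and $\alpha,\beta>0$, and a set $G$ with $\nu(G)>0$, such that
\[
\alpha^\theta+\beta^\theta>1,\qquad \eta_x(-\infty,a)>\alpha,\quad \eta_x(b,\infty)>\beta\quad(x\in G).
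\]
For $\sigma\in\{-1,1\}^n$ let $G_\sigma$ be the subset of $G$ on which, for all $i\le n$, we have $z_{j_i}<a$ if $\sigma_i=-1$ and $z_{j_i}>b$ if $\sigma_i=1$. By \eqref{eq:young} the indices $j_1<j_2<\cdots$ can be chosen successively so that $\nu(G_\sigma)\ge\alpha^{n-l}\beta^l\nu(G)$, where $l$ is the number of positive entries of $\sigma$.

Put $y^i=u^{j_i}-\frac{a+b}2\psi$, so that $\cE(y^i)\le C$, and take optimal representatives $(y_k^i)$. Define
\[
\phi_{\sigma,k}=\min_{i\le n}(\sigma_iy_k^i)_+ .
\]
At each point at most one of these $2^n$ functions is nonzero, and there it equals one of the $\pm y^i_k$. Therefore $\sum_\sigma E(\phi_{\sigma,k})\le\sum_iE(y^i_k)$. On the other hand $[\phi_{\sigma,k}]\ge\delta\psi$ on $G_\sigma$, where $\delta=(b-a)/2$. By \eqref{S},
\[
SCn\ge\sum_\sigma\|[\phi_{\sigma,k}]\|^p\ge\delta^p\sum_\sigma\nu(G_\sigma)^\theta\ge\delta^p\nu(G)^\theta(\alpha^\theta+\beta^\theta)^n .
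\]
This is false for large $n$.
\end{proof}

A \emph{carrier} is a set of the form $\{\psi>0\}$ with $0\le\psi\in\bH$. A countable union of carriers is a carrier: sum the corresponding functions with small positive coefficients and use Lemma~\ref{lem:lsc}.

\begin{cor}\label{cor:sep}
If $A$ is a carrier, then $\{u1_A:u\in\bH\}$ is separable.
\end{cor}

\begin{proof}
Let $A=\{\psi>0\}$. The sets $\{\kappa(u,n\psi):\cE(u)\le n\}$ are relatively compact, by Lemma~\ref{lem:compact} and dominated convergence, and $\kappa(u,n\psi)\to u1_A$.
\end{proof}

\begin{rem}
The condition $r>p$ is essential. For $M=\R^N$, $\lambda=1$, $r=p$ and $0\le\phi\in C_c^\infty$, $\phi\ne0$, Lemma~\ref{lem:compact} fails for $\psi=[k^{-N/p}\phi(x/k)]$ and $u^j=[k^{-N/p}\phi(x/k)\sin(jx_1/k)]$.
\end{rem}

\section{Limit spaces}

Unlike $E$, the functional $\cE$ need not be additive on disjoint elements. When it is, the disjointness can be realized on $M$ at no cost.

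\begin{lem}\label{lem:disj}
Let $u\in\bH$ be the sum of disjoint elements $u^1,\dots,u^n\in\bL$, and suppose that $\sum\cE(|u^i|)\le\cE(|u|)$. Then $\cE(u)=\sum\cE(u^i)$, and the $u^i$ have optimal representatives that are disjoint for every $k$.
\end{lem}

\begin{proof}
Let $n\ge2$ and let $f_k^i\ge0$ be optimal representatives of $|u^i|$. Their maximum $f_{(1),k}$ represents $|u|$. So \eqref{eq:rearr} and the hypothesis force $E(f_{(2),k})\to0$. Consequently $\psi^i_k=(f_k^i-f_{(2),k})_+$ are disjoint optimal representatives of $|u^i|$, and $\psi_k=\sum_i\psi_k^i$ is an optimal representative of $|u|$.

Next, suppose that $h_k$ and $\zeta_k\ge0$ optimally represent $h$ and $|h|$. Then $\kappa(h_k,\zeta_k)$ optimally represents $h$. Indeed, it is the middle term of the rearrangement of $(\zeta_k,h_k,-\zeta_k)$, this rearrangement represents $(|h|,h,-|h|)$, and \eqref{eq:rearr} applies.

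Thus, if $u_k$ is optimal for $u$, so is $\kappa(u_k,\psi_k)=\sum_i\kappa(u_k,\psi^i_k)$. The summands are disjoint and represent the $u^i$, whence $\cE(u)\ge\sum\cE(u^i)$. If $u^i_k$ is optimal for $u^i$, then the $\kappa(u^i_k,\psi^i_k)$ are disjoint optimal representatives. Their sum represents $u$, which gives the reverse inequality.
\end{proof}

\begin{defn}
A measurable set $A\subset\Omega$ is \emph{splitting} if
\begin{equation}\label{eq:split}
\cE(u)=\cE(u1_A)+\cE(u1_{A^c})\quad\text{for all }u\in\bH .
\end{equation}
A \emph{component} is a nonempty splitting carrier $A$ whose only splitting subsets are $\emptyset$ and $A$. We write $\bH_A=\{u\in\bH:u=u1_A\}$.
\end{defn}

By Lemma~\ref{lem:disj}, it suffices to verify the inequality $\ge$ in \eqref{eq:split} for $u\ge0$. Splitting sets are closed under complements and, by repeated use of \eqref{eq:split}, under finite intersections. By semicontinuity they are closed under increasing unions. So they form a $\sigma$-algebra, and distinct components are disjoint. If $u\in\bH$ vanishes outside the union of disjoint splitting sets $A_n$, then semicontinuity also gives
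\begin{equation}\label{eq:sum}
\cE(u)=\sum_n\cE(u1_{A_n}).
\end{equation}

A \emph{scale} is a sequence $v=(v_k)$ of positive numbers. Given a scale, write
\[
\mu_k=\mu/v_k,\qquad \tilde f_k=v_k^{1/r}f_k,
\]
so that $\|\tilde f_k\|_{L^r(\mu_k)}=\|f_k\|_r$. Consider the closed ideal generated by the classes $[f_k]$ for which $\|\tilde f_k\|_\infty$ and $\mu_k\{f_k\ne0\}$ are bounded, and let $\Omega_v$ be the corresponding set. Define the truncations
\[
\tau_n(t)=\operatorname{sgn}(t)\,(\min(|t|,n)-1/n)_+,\qquad \tau_n^v[f_k]=[v_k^{-1/r}\tau_n(\tilde f_k)].
\]

\begin{lem}\label{lem:scale}
{\rm(a)} $\tau_n^vf\to f1_{\Omega_v}$ as $n\to\infty$, for every $f\in\bL$.

{\rm(b)} The set $\Omega_v$ is splitting.

{\rm(c)} Every component lies in some $\Omega_v$ with $v_k\equiv1$, $v_k\to0$ or $v_k\to\infty$. The last case does not occur if \eqref{P} holds.
\end{lem}

\begin{proof}
(a) We may assume $f\ge0$. The elements $\tau_n^vf$ increase, are at most $f$, and vanish outside $\Omega_v$ by Chebyshev's inequality. We have $\tilde f_k-\tau_n(\tilde f_k)\le1/n$ outside a set of $\mu_k$-measure $O(n^{-r})$. Hence $\|(f-\tau^v_nf)\wedge|g|\|=O(1/n)$ for each generator $g$ of the ideal. So $f-\lim_n\tau_n^vf$ vanishes on $\Omega_v$.

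(b) If $u_k\ge0$ and $h_k=v_k^{-1/r}\tau_n(\tilde u_k)$, then $E(h_k)+E(u_k-h_k)\le E(u_k)$. Apply this to an optimal representative and use (a) and semicontinuity.

(c) Let the component be $A=\{u>0\}$, where $u=[u_k]$ with $u_k\ge0$ bounded in $H$. The functions $(\min(u_k,2^{j+1})-2^j)_+$, $j\in\Z$, have total energy at most $E(u_k)$. Therefore the numbers $a_{k,j}=2^{jr}\mu\{u_k\ge2^{j+1}\}$ satisfy
\begin{equation}\label{eq:dyadic}
\sum_ja_{k,j}^{p/r}\le SE(u_k),\qquad \|u_k\|_r^r\le4^r\sum_ja_{k,j}.
\end{equation}
Since $p<r$, it follows that $a_{k,j(k)}\ge c>0$ for some $j(k)$. For $v_k=2^{-j(k)r}$ this says $\mu_k\{\tilde u_k\ge2\}\ge c$, so $\tau_2^vu\ne0$. Thus $A$ meets $\Omega_v$, and $A\subset\Omega_v$ by (b). If $v_k$ has a finite positive limit, replacing it by $1$ does not change $\Omega_v$. Finally $\|u_k\|_p^p\ge cv_k^{1-p/r}$, so \eqref{P} keeps $v_k$ bounded.
\end{proof}

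\begin{defn}\label{def:limit}
Let $X$ be a locally compact separable metric space with a Radon measure $m$, let $v$ be a scale, and let $\pi_k:M\to X\cup\{\infty\}$ be measurable maps such that
\begin{equation}\label{eq:meas}
\frac1{v_k}\int_M\phi\circ\pi_k\,d\mu\to\int_X\phi\,dm,\qquad\phi\in C_c(X),
\end{equation}
where $\phi(\infty)=0$. Put $T_k\phi=v_k^{-1/r}\phi\circ\pi_k$. The map $\phi\mapsto[T_k\phi]$ extends to an isometric lattice embedding $T:L^r(X,m)\to\bL$.

We call $(X,m,v,(\pi_k))$ a \emph{limit space} of $M$ if the range of $T$ is the closure of $\bH_A$ for some component $A$. Limit spaces with the same component are \emph{equivalent}. The \emph{energy} and the \emph{Sobolev space} of $X$ are
\[
\cE_X(w)=\cE(Tw),\qquad H(X)=\{w\in L^r(X,m):\cE_X(w)<\infty\}.
\]
\end{defn}

The energy has a direct description. Say that $W_k\in H$ \emph{converges to} $w\in L^r(X,m)$ if
\begin{equation}\label{eq:strong}
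\|W_k-T_k\phi\|_{L^r(M)}\to\|w-\phi\|_{L^r(X,m)}\quad\text{for all }\phi\in C_c(X).
\end{equation}
This is the same as $[W_k]=Tw$. So $\cE_X(w)$ is the least value of $\lim E(W_k)$ among sequences converging to $w$.

The space $H(X)$ is a dense sublattice of $L^r(X,m)$ on which \eqref{S} holds with the same constant. By Lemma~\ref{lem:compact}, its bounded sets are relatively compact for local convergence in measure. For equivalent limit spaces, $T'^{-1}T$ is a lattice isometry that preserves the energy. Inequivalent limit spaces are \emph{decoupled}:
\begin{equation}\label{eq:dec}
\big\|\,|T_k\phi|\wedge|T'_k\phi'|\,\big\|_r\to0,\qquad\phi\in C_c(X),\ \phi'\in C_c(X').
\end{equation}

\begin{prop}\label{prop:model}
Every component $A$ is the component of a limit space, whose scale is any $v$ with $A\subset\Omega_v$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:sep} the positive cone of $\bH_A$ has a countable dense subset. For $\psi$ in this subset and $n\in\N$ form the elements $n^{-1}\tau_n^v\psi\in\bH_A$, and list them as $f^1,f^2,\dots$. By Lemma~\ref{lem:scale}(a) their span is dense in $\bH_A$. Each $f^i$ has a representative bounded in $H$ with $0\le\tilde f^i_k\le1$ and $\sup_k\mu_k\{f^i_k\ne0\}<\infty$.

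Let $X=[0,1]^\N\setminus\{0\}$, with $0$ as the point at infinity, and let $\pi_k=(\tilde f^1_k,\tilde f^2_k,\dots)$. A compact subset of $X$ is covered by finitely many sets $\{x_i>0\}$. Hence the left side of \eqref{eq:meas} is bounded. Its limit is a positive functional on $C_c(X)$, which defines $m$.

Lipschitz functions $\phi$ of finitely many coordinates that vanish near $0$ are dense in $L^r(X,m)$, by the Stone--Weierstrass theorem and truncation. For such $\phi$ the sequence $T_k\phi$ is bounded in $H$ and $|T\phi|\le C\max_{i\le n}f^i$ for some $n$. So $T\phi\in\bH_A$. Conversely, $f^i=\lim_{\varepsilon\downarrow0}T\big((x_i-\varepsilon)_+\big)$. Thus the range of $T$ is the closure of $\bH_A$.
\end{proof}

We choose one limit space for each component, with a scale as in Lemma~\ref{lem:scale}(c), and call the resulting family $\cX$. Up to equivalence it is determined by $(M,E,r)$ and $\omega$. It does not depend on the sequence to be decomposed.

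\section{Profiles. Formulation of the main result}

\begin{prop}\label{prop:profile}
Let $(u_k)$ be bounded in $H$, and let $X$ be a limit space with component $A$. There is a unique $w\in H(X)$ such that
\begin{equation}\label{eq:weak}
\int_M\tilde u_k\,\phi\circ\pi_k\,d\mu_k\to\int_Xw\phi\,dm,\qquad\phi\in C_c(X).
\end{equation}
It satisfies $Tw=[u_k]1_A$.
\end{prop}

\begin{proof}
Let $u=[u_k]$. Since $u1_A\in\bH_A$, we have $u1_A=Tw$ with $w\in H(X)$. Write $\phi=|\zeta|^{r-2}\zeta$ with $\zeta\in C_c(X)$. The left side of \eqref{eq:weak} is the derivative at $s=0$ of the convex function $r^{-1}\|T_k\zeta+su_k\|_r^r$. These functions converge to the differentiable function
\[
r^{-1}\big(\|\zeta+sw\|_r^r+|s|^r\|u1_{A^c}\|^r\big).
\]
By convexity the derivatives converge too, which is \eqref{eq:weak}. Uniqueness is clear.
\end{proof}

\begin{defn}
The function $w$ in \eqref{eq:weak} is the \emph{profile} of $(u_k)$ on $X$. An \emph{elementary concentration} associated with $w\in H(X)$ is a sequence $W_k\in H$ that converges to $w$ in the sense of \eqref{eq:strong} and satisfies $E(W_k)\to\cE_X(w)$.
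\end{defn}

An elementary concentration is determined by $w$ up to a sequence vanishing in $L^r(M)$. For $w\in C_c(X)\cap H(X)$ it is $v_k^{-1/r}w\circ\pi_k$, up to such a sequence.

\begin{thm}\label{thm:main}
Let $M$ be a Riemannian manifold that satisfies \eqref{S} with $1\le p<r<\infty$, and let $(u_k)$ be bounded in $H$. Then $(u_k)$ has a nonzero profile on at most countably many spaces $X^{(n)}\in\cX$. Denote these profiles by $w^{(n)}$. There are associated elementary concentrations $W_k^{(n)}$, pairwise disjoint for each $k$, such that the series $Z_k=\sum_nW_k^{(n)}$ converges in $H$ unconditionally and uniformly in $k$, and
\begin{gather}
u_k-Z_k\to0\quad\text{in }L^r(M),\label{eq:PD}\\
\sum_n\cE_{X^{(n)}}(w^{(n)})=\lim E(Z_k)\le\lim E(u_k),\label{eq:Pl}\\
\int_M|u_k|^r\,d\mu\to\sum_n\int_{X^{(n)}}|w^{(n)}|^r\,dm^{(n)}.\label{eq:BL}
\end{gather}
Moreover:
\begin{enumerate}
\item[(i)] If $p=2$, then $\lim E(u_k)=\sum_n\cE_{X^{(n)}}(w^{(n)})+\lim E(u_k-Z_k)$.
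\item[(ii)] Assume \eqref{P}, and let $I=\{n:v^{(n)}_k\equiv1\}$. Then for all $q\in(p,r)$,
\[
\Big\|u_k-\sum_{n\in I}W_k^{(n)}\Big\|_q\to0,\qquad\|u_k\|_q^q\to\sum_{n\in I}\|w^{(n)}\|_q^q .
\]
\item[(iii)] Along a suitable subsequence all these limits are ordinary limits. So are the limits \eqref{eq:meas}--\eqref{eq:dec} and \eqref{eq:weak} for the spaces $X^{(n)}$, and the limits of $E(W_k^{(n)})$.
\item[(iv)] Conversely, let $X^{(n)}\in\cX$ be distinct and let $\sum_n\cE_{X^{(n)}}(w^{(n)})<\infty$. Then some bounded sequence has the profiles $w^{(n)}$ on $X^{(n)}$, has no other nonzero profile, and gives equality in \eqref{eq:Pl}.
\end{enumerate}
\end{thm}

The weak limit, which is a separate term in Theorem~\ref{thm:ST}, is here one of the profiles.

\begin{example}
Let $p>1$ and let $M$ be connected. Then $X=M$, with $v_k\equiv1$ and $\pi_k=\mathrm{id}$, is a limit space with energy $E$.

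Indeed, fix a continuous positive $\psi\in H$ and put $A=\{T\psi>0\}$. Let $(u_k)$ be bounded in $H$, with weak limit $w$ and class $u$. By the classical Rellich theorem $h_k=\kappa(u_k-w,\psi)\to0$ in $L^r$, so $u1_A=Tw$. The energy of $w\pm\psi$ over the set $\{|u_k-w|>\psi\}$ tends to zero. Hence
\[
E(w+h_k)+E(u_k-w-h_k)=E(u_k)+o(1),
\]
and $A$ is splitting. Weak lower semicontinuity of $E$ gives $\cE(Tw)=E(w)$. Finally, a splitting subset of $A$ corresponds to a set $Y\subset M$ with $\phi1_Y\in H$ for all $\phi\in C_c^\infty(M)$, and such a set is null or conull.
\end{example}

\begin{cor}
The best constant $S$ in \eqref{S} is attained on a limit space of $M$. Every sequence with $\|u_k\|_r=1$ and $SE(u_k)\to1$ has exactly one nonzero profile.
\end{cor}

\begin{proof}
We have $1=\sum\|w^{(n)}\|_r^r\le\sum\|w^{(n)}\|_r^p\le S\sum\cE_{X^{(n)}}(w^{(n)})\le1$, so equality holds throughout.
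\end{proof}

\section{Auxiliary statements}

So far we do not know that components exist. We first show that the support of an element of $\bH$ interacts only with a separable part of $\bH$. The tool is the following inequality on $M$.

\begin{lem}\label{lem:order}
Let $2\le b\le n$, $\delta_b=\big(\sum_{j=2}^b1/j\big)^{-1/p}$ and $u_1,\dots,u_n\in H$. There is $j\in\{2,\dots,b\}$ such that
\begin{equation}\label{eq:order}
\sum_{i=1}^nE\big((u_i-u_{(j)})_+\big)+\sum_{i>b}E(u_{(i)})\le(1+\delta_b)^p\sum_{i=1}^nE(u_i).
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma=\sum E(u_i)=\sum E(u_{(i)})$. Some $j\in\{2,\dots,b\}$ satisfies $jE(u_{(j)})\le\delta_b^p\Sigma$, since otherwise $\sum_{j=2}^bE(u_{(j)})>\Sigma$. By \eqref{eq:rearr}, applied to the functions $(u_i-u_{(j)})_+$, the first sum in \eqref{eq:order} equals $\sum_{i<j}E(u_{(i)}-u_{(j)})$. By the triangle inequality in $\ell^p(H)$, the $p$-th root of the left side of \eqref{eq:order} is therefore at most $\Sigma^{1/p}+(jE(u_{(j)}))^{1/p}$.
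\end{proof}

\begin{prop}\label{prop:closure}
Every carrier is contained in a splitting carrier.
\end{prop}

\begin{proof}
For $\ell\in\N$ and $f\in\bL$ put
\[
\cE_\ell(f)=\inf_{h\in\bH}\{\cE(h)+\ell\|f-h\|\}.
\]
These functions are finite and $\ell$-Lipschitz, and they increase to $\cE$ by Lemma~\ref{lem:lsc}.

Let $A_1$ be the given carrier. Suppose a carrier $A_s$ has been defined. On the positive cone $\bH_+$ consider the map
\[
\Theta_s(u)=\big(u1_{A_s},\ \cE(u),\ (\cE_\ell(u1_{A_s^c}))_{\ell\in\N}\big)\in\bL\times\R\times\R^\N .
\]
Its range is separable by Corollary~\ref{cor:sep}. Choose a countable set $D_s\subset\bH_+$ whose image is dense in this range, and put
\[
A_{s+1}=A_s\cup\bigcup_{h\in D_s}\{h>0\}.
\]
We claim that the carrier $A=\bigcup_sA_s$ is splitting.

Let $u\in\bH_+$, $f=u1_A$ and $g=u1_{A^c}$. Choose $h^s\in D_s$ so that the first $s+2$ entries of $\Theta_s(h^s)$ are within $1/s$ of those of $\Theta_s(u)$. Put $g^s=h^s1_{A_s^c}$. Since $g^s$ vanishes outside $A_{s+1}\setminus A_s$, the $g^s$ are nonnegative and pairwise disjoint. As $s\to\infty$,
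\begin{equation}\label{eq:approx}
h^s-g^s\to f,\qquad\cE(h^s)\to\cE(u),\qquad\cE_\ell(g^s)\to\cE_\ell(g)\quad\text{for each }\ell .
\end{equation}

Fix $\ell$ and $2\le b\le n$. Let $h_{(1)}\ge\dots\ge h_{(n)}$ be the rearrangement of $h^{s+1},\dots,h^{s+n}$, and put
\[
\eta_s=\sum_{i=1}^n\|h^{s+i}-g^{s+i}-f\| .
\]
By disjointness, all terms but the first in the rearrangement of $f+g^{s+1},\dots,f+g^{s+n}$ are equal to $f$. Rearrangement is $1$-Lipschitz for the maximum norm on $\R^n$. So for $j\ge2$ and $i\le n$,
\[
\|h_{(j)}-f\|\le\eta_s,\qquad\|(h^{s+i}-h_{(j)})_+-g^{s+i}\|\le2\eta_s .
\]
Apply Lemma~\ref{lem:order} to optimal representatives of $h^{s+1},\dots,h^{s+n}$. The index $j$ is constant for $k$ in some set of $\omega$. Passing to the limit in $k$ and using $\cE\ge\cE_\ell$, we get
\[
\sum_{i=1}^n\cE_\ell(g^{s+i})+(n-b)\cE_\ell(f)-3n\ell\eta_s\le(1+\delta_b)^p\sum_{i=1}^n\cE(h^{s+i}).
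\]
Let $s\to\infty$ and divide by $n$. By \eqref{eq:approx},
\[
\cE_\ell(g)+(1-b/n)\,\cE_\ell(f)\le(1+\delta_b)^p\,\cE(u).
\]
Now let $n\to\infty$, then $b\to\infty$, then $\ell\to\infty$. This gives $\cE(f)+\cE(g)\le\cE(u)$, as required.
\end{proof}

\begin{prop}\label{prop:cover}
Every $u\in\bH$ vanishes outside a countable union of components.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:closure}, $u$ vanishes outside a splitting carrier $A=\{\psi>0\}$. Consider the finite measure $\nu=\psi^r\mathbf m$ on the $\sigma$-algebra of splitting subsets of $A$. It has at most countably many atoms. Each atom $A'$ is the carrier of $\psi1_{A'}$ and is thus a component.

Let $B$ be the nonatomic part. For every $n$ it can be divided into $n$ splitting sets $B_i$ of equal measure. Then
\[
S\cE(\psi)\ge S\sum_i\cE(\psi1_{B_i})\ge\sum_i\|\psi1_{B_i}\|^p=n^{1-p/r}\nu(B)^{p/r}.
\]
Hence $\nu(B)=0$.
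\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\emph{Step 1.} Let $u=[u_k]\in\bH$. By Proposition~\ref{prop:cover}, $u=\sum_nu^n$, where $u^n=u1_{A_n}\ne0$ and the $A_n$ are distinct components. Let $X^{(n)}\in\cX$ be the corresponding limit spaces. By Proposition~\ref{prop:profile}, $u^n=T^{(n)}w^{(n)}$, and all other profiles vanish. The identity $\|u\|^r=\sum\|u^n\|^r$ is \eqref{eq:BL}. Put $e_n=\cE_{X^{(n)}}(w^{(n)})>0$. By \eqref{eq:sum},
\begin{equation}\label{eq:en}
\sum_ne_n=\cE(u)\le\lim E(u_k).
\end{equation}

\emph{Step 2.} Fix representatives $(f^n_k)$ of $u^n$. For each $j$, Lemma~\ref{lem:disj} provides disjoint optimal representatives $(U_k^{j,n})$ of those $u^n$ with $n\le j$. Let $J(k)$ be the largest $j\le k$ such that, for all these $n$,
\[
\|U^{j,n}_k-f_k^n\|_r<1/j,\qquad|E(U_k^{j,n})-e_n|<\min(e_n,1/j),
\]
and let $J(k)=0$ if there is none. Then $J(k)\to\infty$. Put $W_k^{(n)}=U_k^{J(k),n}$ for $n\le J(k)$, and $W^{(n)}_k=0$ otherwise.

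Each $(W_k^{(n)})_k$ is an optimal representative of $u^n$, that is, an elementary concentration associated with $w^{(n)}$. For fixed $k$ these functions are disjoint. So for every $k$ and every set $F$ of indices,
\[
E\Big(\sum_{n\in F}W_k^{(n)}\Big)=\sum_{n\in F}E(W_k^{(n)})\le2\sum_{n\in F}e_n .
\]
Thus the series converges in $H$ unconditionally and uniformly in $k$.

\emph{Step 3.} By uniform convergence, $[Z_k]=\sum u^n=u$ and $\lim E(Z_k)=\sum e_n$. Together with \eqref{eq:en} this proves \eqref{eq:PD} and \eqref{eq:Pl}, and shows that $(Z_k)$ is an optimal representative of $u$. If $p=2$, the quadratic polynomial $t\mapsto\lim E(Z_k+t(u_k-Z_k))$ therefore has a minimum at $t=0$. Its linear term vanishes, which gives (i).

\emph{Step 4.} Assume \eqref{P} and let $p<q<r$. Interpolation between $L^p$ and $L^r$ shows that $u_k-Z_k\to0$ in $L^q$, and that the series converges in $L^q$ uniformly in $k$. By disjointness, (ii) follows once we show that $\|W_k^{(n)}\|_q^q$ tends to $\|w^{(n)}\|_q^q$ for $n\in I$ and to $0$ for $n\notin I$. In the latter case $v_k^{(n)}\to0$ by Lemma~\ref{lem:scale}(c). We drop the index $n$.

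Let $F$ be a Lipschitz function with compact support in $\R\setminus\{0\}$. On any measure space, the inequalities of H\"older and Chebyshev give
\[
\int|F(f)-F(f')|\le C_F\|f-f'\|_r(\|f\|_r+\|f'\|_r)^{r-1}.
\]
For $\phi\in C_c(X)$, \eqref{eq:meas} shows that $\int F(T_k\phi)\,d\mu$ tends to $\int F(\phi)\,dm$ if $v_k\equiv1$, and is $O(v_k)$ if $v_k\to0$. By \eqref{eq:strong}, $\int F(W_k)\,d\mu$ therefore tends to $\int F(w)\,dm$ or to $0$, respectively. Finally, there are such functions $F_j$ increasing to $|t|^q$ with $|t|^q-F_j(t)\le j^{-1}(|t|^p+|t|^r)$. Since $(W_k)$ is bounded in $L^p\cap L^r$, the claim follows.

\emph{Step 5.} In \eqref{eq:meas}--\eqref{eq:dec} and \eqref{eq:weak} it suffices to use a countable set of test functions in each $C_c(X^{(n)})$, namely one that approximates every test function uniformly with supports in a fixed compact set. So only countably many limit relations are involved, apart from (ii), and they all hold along one subsequence. Step 4 applies along that subsequence and gives (ii) for all $q$. This proves (iii).

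\emph{Step 6.} In the situation of (iv), the series $u=\sum T^{(n)}w^{(n)}$ converges in $\bL$, because its terms are disjoint and $\|w^{(n)}\|_r^r\le(S\cE_{X^{(n)}}(w^{(n)}))^{r/p}$. By semicontinuity and \eqref{eq:sum}, $\cE(u)=\sum\cE_{X^{(n)}}(w^{(n)})$. Any optimal representative of $u$ has the required properties. \hfill$\Box$

\begin{rem}
The first inequality in \eqref{eq:dyadic} says that $H$ embeds in the Lorentz space $L^{r,p}(M)$. By interpolation, the remainder in \eqref{eq:PD} vanishes in $L^{r,s}(M)$ for every $s>p$, as in Solimini's Euclidean theorem.
\end{rem}

\section{Limit spaces with and without a lower Ricci bound}

Let $M$ be complete and connected, $N\ge2$, and put $\gamma=p-N+Np/r$. Thus $\gamma=0$ means that $r=Np/(N-p)$, and $\gamma>0$ means that $r$ is subcritical. We assume one of the following conditions.
\begin{enumerate}
\item[(A)] $\Ric\ge-K$ for some $K\ge0$, $\inf_x\mu(B(x,1))>0$, $\gamma\ge0$, and \eqref{P} holds.
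\item[(B)] $\Ric\ge0$, $\inf_{x,t}t^{-N}\mu(B(x,t))>0$, $\gamma=0$ and $\lambda=0$.
\end{enumerate}
Each implies \eqref{S}, and in each the volume condition is necessary for \eqref{S}; see \cite{Hebey,SC}.

A sequence $(y_k,t_k)\in M\times(0,\infty)$ is \emph{admissible} if $t_k\equiv1$, or $\gamma=0$ and $t_k\to0$, or (B) holds and $t_k\to\infty$. Put $v_k=t_k^N$. The pointed spaces $(M,d/t_k,\mu_k,y_k)$ then converge in the measured Gromov--Hausdorff sense to a space $(X,d_X,m,y)$, and Gromov--Hausdorff approximations $\pi_k$ satisfy \eqref{eq:meas}.

For $w\in L^p(X,m)$ let $\Ch_p(w)$ be the Cheeger energy, that is, $\int|\nabla w|^p\,dm$ for $p>1$ and the total variation $|Dw|(X)$ for $p=1$. For $w\in L^r(X,m)$ put $\Ch_p(w)=\sup_n\Ch_p(\tau_nw)$. The two definitions agree on $L^p\cap L^r$.

\begin{thm}\label{thm:ricci}
Assume {\rm(A)} or {\rm(B)}. Up to equivalence, the limit spaces of $M$ are exactly the Gromov--Hausdorff limits $X$ along admissible sequences, and
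\[
\cE_X(w)=\begin{cases}\Ch_p(w)+\lambda\|w\|_p^p&\text{if }t_k\equiv1,\\ \Ch_p(w)&\text{otherwise.}\end{cases}
\]
If two of them are inequivalent, then $|\log(t_k/t_k')|+d(y_k,y'_k)/t_k\to\infty$.
\end{thm}

\begin{proof}
Denote the claimed energy by $\cF$, and write $|\nabla_kf|=t_k|\nabla f|$. For any $t_k>0$ and $v_k=t_k^N$,
\begin{equation}\label{eq:resc}
E(u_k)=t_k^{-\gamma}\int_M\big(|\nabla_k\tilde u_k|^p+\lambda t_k^p|\tilde u_k|^p\big)\,d\mu_k .
\end{equation}
In Steps 1--3 the sequence is admissible, so $t_k^\gamma=1$. Consider the closed ideal generated by the classes $[f_k]$ with $\tilde f_k$ bounded and supported in $B(y_k,Rt_k)$ for some $R$. Let $A=A_{y,t}\subset\Omega_v$ be the corresponding set. This is also the closed ideal generated by the range of $T$. The facts (F1)--(F4) are stated in the Appendix.

\emph{Step 1: the energy.} Let $W_k$ converge to $w$. Then $\tau_n(\tilde W_k)\to\tau_nw$ strongly in $L^p$. By \eqref{eq:resc} and (F4), $\lim E(W_k)\ge\cF(\tau_nw)$. Hence $\cE_X(w)\ge\cF(w)$.

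Conversely, let $\cF(w)<\infty$, and let $f_k$ be the sequence that (F4) provides for $\tau_nw$. Then $v_k^{-1/r}\tau_j(f_k)$ represents $T(\tau_j\tau_nw)$, so $\cE_X(\tau_j\tau_nw)\le\cF(\tau_nw)\le\cF(w)$. Semicontinuity gives $\cE_X(w)\le\cF(w)$. In particular, $T$ maps compactly supported Lipschitz functions into $\bH_A$. Therefore $A$ is a carrier, and the range of $T$ lies in the closure of $\bH_A$.

\emph{Step 2: splitting.} Since $\Omega_v$ is splitting, it suffices to check the inequality $\ge$ in \eqref{eq:split} for $u\in\bH_+$ vanishing outside $\Omega_v$. Let $u_k\ge0$ be optimal and let $f_k=\tau_n(\tilde u_k)$. This sequence is bounded in $L^p(\mu_k)$. Let
\[
\chi_k=\min\big(1,(2-d(\cdot,y_k)/(Rt_k))_+\big),
\]
so that $|\nabla_k\chi_k|\le1/R$. Since $\chi_k^p+(1-\chi_k)^p\le1$, the elements $h=[v_k^{-1/r}\chi_kf_k]$ and $h'=\tau_n^vu-h$ satisfy
\[
\big(\cE(h)+\cE(h')\big)^{1/p}\le\cE(u)^{1/p}+C_n/R .
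\]
As $R\to\infty$ and then $n\to\infty$, we have $h\to u1_A$ and $h'\to u1_{A^c}$. So $A$ is splitting. By (F3) each $h$ lies in the range of $T$. Hence this range is the closure of $\bH_A$.

\emph{Step 3: $A$ is a component.} Let $A'\subset A$ be splitting. Multiplication by $1_{A'}$ preserves the range of $T$. It induces a projection on $L^r(X,m)$ lying between $0$ and the identity, that is, multiplication by some $1_Y$. Let $\phi$ be Lipschitz, compactly supported and equal to $1$ on an open ball $B$. Then
\[
\Ch_p(\phi1_Y)+\Ch_p(\phi1_{Y^c})=\Ch_p(\phi)<\infty .
\]
If $p>1$, locality gives $|\nabla(\phi1_Y)|=0$ a.e.\ on $B$. If $p=1$, the inequality of measures $|D\phi|\le|D(\phi1_Y)|+|D(\phi1_{Y^c})|$ must be an equality, so $|D(\phi1_Y)|(B)=0$. Since $B$ is arbitrary, the Poincar\'e inequality on $X$ shows that $1_Y$ is constant. So $A'=\emptyset$ or $A'=A$.

\emph{Step 4: there are no other components.} Let $\{u>0\}\subset\Omega_v$ be a component, with $v$ as in Lemma~\ref{lem:scale}(c), and put $t_k=v_k^{1/N}$. Take a representative $u_k\ge0$ bounded in $H$. For large fixed $n$, the bounded functions $f_k=\tau_n(\tilde u_k)$ satisfy
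\[
\int f_k^p\,d\mu_k\ge c>0,\qquad\mu_k\{f_k\ne0\}\le C,\qquad\int|\nabla_kf_k|^p\,d\mu_k\le Ct_k^\gamma\le C .
\]
Cover $M$ with bounded multiplicity by balls of radius $st_k$, and let $a_k$ be the supremum of the means of $f_k$ over these balls. Summing the Poincar\'e inequalities (F1) gives
\[
c\le Ca_k^p+Cs^pt_k^\gamma,
\]
with $C$ independent of $s$, provided that $st_k\le1$ in case (A). Also $a_k\le Cs^{-N}$. If $\gamma>0$ and $t_k\to0$, a large fixed $s$ yields a contradiction. So the sequence $(t_k)$ is of admissible type.

Now fix a small $s$. There are points $y_k$ such that the means of $f_k$ over $B(y_k,st_k)$ are bounded away from zero. Thus $\{u>0\}$ meets $A_{y,t}$. Both are components, so they coincide.

Finally, if $|\log(t_k/t_k')|+d(y_k,y'_k)/t_k$ has a finite limit, the two sequences generate the same ideal.
\end{proof}

For bounded geometry, the limits with $t_k\equiv1$ are $M$ and its manifolds at infinity, and those with $t_k\to0$ are $\R^N$. With $p=2$, Theorems~\ref{thm:main} and~\ref{thm:ricci} then give the decompositions of \cite{ST,SaT}, the concentrations being modified by vanishing terms. In case (B), the limits with $t_k\to\infty$ carry the deflations.

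Without a curvature bound the limit spaces can be of a different nature.

\begin{example}\label{ex:nonlocal}
Let $N\ge3$, $p=2$, $r=2^*$ and $\lambda=1$. Let $\mathbb T$ be a flat $(N-1)$-torus of volume $1$. Put $\ell_k=4^{-k}$ and $I_k=[k^2,k^2+\ell_k]$ for $k\ge1$. Let $a(s)$ be a smooth function equal to $1$ outside $\bigcup I_k$. On $I_k$ let it decrease on the first quarter, equal $\ell_k$ on the middle half, and increase on the last quarter. Then $\frac12\le\int_{I_k}a^{-1}\,ds\le1$.

Give $M=\R\times\mathbb T$ the complete metric $a(s)^{2/(N-2)}(ds^2+d\xi^2)$. In terms of the flat gradient and the flat measure,
\[
E(u)=\int(a|\nabla u|^2+a^{r/2}u^2),\qquad\|u\|_{L^r(\mu)}^2=\|au^2\|_{r/2}.
\]
For $0<c<1$, the set $\{a>c\}\subset\R$ can be cut into intervals of length between $1$ and $2$. In each of them the set $\{a=1\}$ has measure at least $2/3$. Summing the flat Sobolev--Poincar\'e inequalities on the corresponding cylinders, we get
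\[
\|u^21_{\{a>c\}}\|_{r/2}\le C\int_{\{a>c\}}|\nabla u|^2+C\int_{\{a=1\}}u^2 .
\]
Integration over $c$ and Minkowski's inequality give \eqref{S}.

Let $f_k^+$ and $f_k^-$ be equal to $(1-\operatorname{dist}(s,I_k))_+$ to the right and to the left of $I_k$ respectively, and to zero elsewhere. The classes $f^\pm=[f^\pm_k]$ are disjoint. They belong to $\bH$, as one sees by linear interpolation across $I_k$, whose energy is at most $\ell_k^{-2}\int_{I_k}a+\ell_k$ and stays bounded if we interpolate over the middle half only. Extending by $1$ across $I_k$ shows that $\cE(f^++f^-)\le8/3$.

Now take a representative of $f^+$ with bounded energy. Averaging over $\mathbb T$ does not increase the energy. On the two unit intervals adjacent to $I_k$, the averages converge uniformly to $0$ and to $f_k^+$ respectively. The right interval contributes at least $4/3+o(1)$ to the energy. By the Cauchy--Schwarz inequality, $I_k$ contributes at least $(1+o(1))/\int_{I_k}a^{-1}\ge1+o(1)$. The same holds for $f^-$. Therefore
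\[
\cE(f^+)+\cE(f^-)\ge14/3>\cE(f^++f^-).
\]
By \eqref{eq:sum} and Proposition~\ref{prop:cover}, the energy of some limit space of $M$ is not additive on disjoint functions. So it is not of the form $\int(|\nabla w|^2+Vw^2)$ on any Riemannian manifold or metric measure space.
\end{example}

\section{Appendix}

We state the known results used in Section 7. Assume (A) or (B).

\smallskip
(F1) \emph{Volumes and the Poincar\'e inequality} \cite{Hebey,SC}. Let $t\le t_0$ for a fixed $t_0$ in case (A), and let $t>0$ be arbitrary in case (B). With uniform constants, every ball $B$ of radius $t$ satisfies
\[
ct^N\le\mu(B)\le Ct^N,\qquad\int_B|f-f_B|^p\,d\mu\le Ct^p\int_B|\nabla f|^p\,d\mu,
\]
where $f_B$ is the mean. Moreover, $M$ can be covered by such balls with uniformly bounded multiplicity.

\smallskip
(F2) \emph{Gromov--Hausdorff limits} \cite{CC,NV2}. For admissible $(y_k,t_k)$ the spaces $(M,d/t_k,\mu_k,y_k)$ form a precompact family. The limit $(X,d_X,m,y)$ is a proper $\mathrm{RCD}(-K,N)$ space, with $K=0$ in case (B), and it supports a weak local $(1,1)$-Poincar\'e inequality. There are $R_k\to\infty$ and Borel maps $\pi_k:B(y_k,R_kt_k)\to X$, with $\pi_k(y_k)\to y$, whose distortion with respect to $d/t_k$ tends to zero. Extended by $\infty$, they satisfy \eqref{eq:meas}.

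\smallskip
Say that $f_k\to f$ \emph{strongly in $L^p$} if $\|f_k-\phi\circ\pi_k\|_{L^p(\mu_k)}\to\|f-\phi\|_{L^p(m)}$ for all $\phi\in C_c(X)$. This is equivalent to the notion used in \cite{AH,NV2}. If $f_k\to f$ strongly in $L^p$ or in $L^r$, then $\tau_n(f_k)\to\tau_nf$ strongly in both, because the truncations are bounded and have supports of bounded measure.

\smallskip
(F3) \emph{Compactness} \cite[Proposition 3.1]{NV2}. If $f_k$ is supported in $B(y_k,Rt_k)$ and $\int(|\nabla_kf_k|^p+|f_k|^p)\,d\mu_k$ is bounded, then $f_k$ converges strongly in $L^p$.

\smallskip
(F4) \emph{$\Gamma$-convergence} \cite[Theorems 6.4 and 8.1]{AH}. If $f_k\in H^{1,p}(M)$ and $f_k\to f$ strongly in $L^p$, then
\[
\lim\int|\nabla_kf_k|^p\,d\mu_k\ge\Ch_p(f).
\]
For each $f\in L^p(X,m)$ with $\Ch_p(f)<\infty$, equality holds for some such sequence. Since $M$ is complete, this sequence can be taken in $C_c^\infty(M)$.

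\smallskip
In the literature (F2)--(F4) are stated for ordinary limits, after extraction of a subsequence where necessary. They hold along $\omega$, because any countable family of $\omega$-limits is realized along one subsequence. For the second part of (F4), apply this observation to the numbers
\[
\inf\Big\{\int|\nabla_kh|^p\,d\mu_k:\ \|h-\phi\circ\pi_k\|_{L^p(\mu_k)}<\varepsilon\Big\},
\]
with $\phi$ in a countable dense set and $\varepsilon$ rational, and diagonalize as in Lemma~\ref{lem:lsc}.

\end{document}
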